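# Congruences of Beukers type for Apéry-like numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beukers proved that the Apéry numbers satisfy $u_{np-1}\equiv u_{n-1}\pmod{(np)^3}$ for all primes $p>3$. We obtain the counterpart of this congruence for each of the other five sporadic sequences of Zagier, for two Legendrian families and for the Domb numbers. For example, if $a_n=\sum_{k=0}^n\binom nk^2\binom{2k}k$, then
$$a_{np-1}\equiv\Big(\frac p3\Big)9^{n(p-1)}a_{n-1}+\frac{(np)^2}{27}\,\mathcal E_p\Big(\frac13\Big)a_n\pmod{(np)^3\mathbb Z_p},$$
where $\mathcal E_p$ is a $p$-adic limit of Euler polynomials. For $np=mp^r$ this confirms conjectures of Z.-H. Sun and raises their modulus from $p^{2r+1}$ to $p^{3r}$.

## 1. Introduction

Let $p>3$ be a prime and let $m,r$ be positive integers. In 1985 Beukers [B] showed that the Apéry numbers
$$\sum_{k=0}^n\binom nk^2\binom{n+k}k\qquad\text{and}\qquad\sum_{k=0}^n\binom nk^2\binom{n+k}k^2$$
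both satisfy
$$u_{mp^r-1}\equiv u_{mp^{r-1}-1}\pmod{p^{3r}}.\tag{1.1}$$
The first of them is one of the six sporadic integral solutions, found by Zagier [Z], of
$$(n+1)^2u_{n+1}=(\alpha n(n+1)+\beta)u_n-cn^2u_{n-1},\qquad u_0=1.$$
Up to a factor $(-1)^n$, the other five are
$$f_n=\sum_k\binom nk^3,\qquad S_n=\sum_k\binom n{2k}\binom{2k}k^24^{n-2k},\qquad a_n=\sum_k\binom nk^2\binom{2k}k,$$
$$W_n=\sum_k\binom n{3k}\frac{(3k)!}{k!^3}(-3)^{n-3k},\qquad Q_n=\sum_k\binom nk(-8)^{n-k}f_k.$$
The congruence $u_{mp^r}\equiv u_{mp^{r-1}}\pmod{p^{2r}}$ is known for all six (see [C], [OS], [G] and [St2]). The index $mp^r-1$ is less well understood. As far as we know, earlier results for these five sequences concern special indices, chiefly $p-1$.

Let $E_k(x)$ be the Euler polynomials. For even $k$ put $E_k=2^kE_k(1/2)$, $U_k=3^kE_k(1/3)$ and $s_k=4^kE_k(1/4)$. Z.-H. Sun [S2] conjectured that, for $n=mp^{r-1}$ and modulo $p^{2r+1}$,
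$$\begin{aligned}
S_{np-1}&\equiv\Big(\frac{-1}p\Big)32^{n(p-1)}S_{n-1}+\tfrac14m^2S_m\,p^{2r}E_{p-3},\\
a_{np-1}&\equiv\Big(\frac p3\Big)9^{n(p-1)}a_{n-1}+\tfrac13m^2a_m\,p^{2r}U_{p-3},\\
W_{np-1}&\equiv\Big(\frac p3\Big)27^{n(p-1)}W_{n-1}-\tfrac13m^2W_m\,p^{2r}U_{p-3}.
\end{aligned}\tag{1.2}$$
He made similar conjectures for four Legendrian sequences. We prove sharper forms of all seven, with the modulus of (1.1).

Congruences are understood in $\mathbb Z_p$ or in a $\mathbb Z_p$-algebra. For $x\in\mathbb Z_p$ set
$$\mathcal E_p(x)=\lim_{s\to\infty}E_{p^{s-1}(p-1)-2}(x).$$
Lemma 2.1 shows that the limit exists and is congruent to its $s$th term modulo $p^s$.

**Theorem 1.1.** *Let $p>3$ be a prime and let $n$ be a positive integer.*

(i) *For each sequence in the table below,*
$$u_{np-1}\equiv\varepsilon\,c^{n(p-1)}u_{n-1}+\kappa\,(np)^2u_n\pmod{(np)^3}.\tag{1.3}$$

| $u_n$ | $c$ | $\varepsilon$ | $\kappa$ |
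|---|---|---|---|
| $f_n$ | $-8$ | $1$ | $0$ |
| $S_n$ | $32$ | $(\frac{-1}p)$ | $\frac1{16}\mathcal E_p(\frac12)$ |
| $a_n$ | $9$ | $(\frac p3)$ | $\frac1{27}\mathcal E_p(\frac13)$ |
| $W_n$ | $27$ | $(\frac p3)$ | $-\frac1{27}\mathcal E_p(\frac13)$ |
| $Q_n$ | $72$ | $(\frac p3)$ | $-\frac5{108}\mathcal E_p(\frac13)$ |

(ii) *The Domb numbers $D_n=\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k}$ satisfy*
$$D_{np-1}\equiv64^{n(p-1)}D_{n-1}\pmod{(np)^3}.\tag{1.4}$$

*Remark* 1.1. Modulo $p$ we have $\mathcal E_p(1/2)\equiv4E_{p-3}$, $\mathcal E_p(1/3)\equiv9U_{p-3}$ and $u_{mp^{r-1}}\equiv u_m$. Hence (1.3) implies (1.2).

The Legendrian families studied in [S1] are
$$G_n(x)=\sum_{k\ge0}\binom nk\binom xk\binom{x+k}k,\qquad V_n(x)=\sum_{k\ge0}\binom nk\binom{n+k}k\binom xk\binom{x+k}k.$$
A prime on a sum or product restricts it to positive indices not divisible by $p$. By Lemma 2.1, the function $H(m)=\sum'_{k\le m}1/k$ extends continuously from $\mathbb N=\{0,1,2,\dots\}$ to $\mathbb Z_p$.

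**Theorem 1.2.** *Let $p>3$ be a prime and let $n$ be a positive integer. Write $x\in\mathbb Z_p$ as $x_0+px'$ with $x_0\in\{0,\dots,p-1\}$ and $x'\in\mathbb Z_p$. Then, modulo $(np)^3$,*
$$G_{np}(x)\equiv e^{2npH(x)}G_n(x')+(-1)^{x_0}(np)^2\mathcal E_p(-x)G_{n-1}(x'),\tag{1.5}$$
$$G_{np-1}(x)\equiv(-1)^{x_0}e^{-2npH(x)}G_{n-1}(x')+(np)^2\mathcal E_p(-x)G_n(x'),\tag{1.6}$$
$$V_{np}(x)\equiv e^{2npH(x)}V_n(x'),\qquad V_{np-1}(x)\equiv e^{-2npH(x)}V_{n-1}(x').\tag{1.7}$$

For $d=2,3,4,6$ let $\gamma_d=16,27,64,432$ respectively. Put $G^{(d)}_n=\gamma_d^nG_n(-1/d)$ and $V^{(d)}_n=\gamma_d^nV_n(-1/d)$.

**Corollary 1.1.** *For $p$, $n$ and $d$ as above we have, modulo $(np)^3$,*
$$G^{(d)}_{np-1}\equiv(-1)^{\lfloor p/d\rfloor}\gamma_d^{2n(p-1)}G^{(d)}_{n-1}+\frac{(np)^2}{\gamma_d}\mathcal E_p\Big(\frac1d\Big)G^{(d)}_n,\tag{1.8}$$
$$V^{(d)}_{np-1}\equiv\gamma_d^{2n(p-1)}V^{(d)}_{n-1},\qquad V^{(d)}_{np}\equiv V^{(d)}_n.\tag{1.9}$$

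*Remark* 1.2. Modulo $p$, the four constants $\mathcal E_p(1/d)/\gamma_d$ are $\frac14E_{p-3}$, $\frac13U_{p-3}$, $\frac14s_{p-3}$ and $\frac5{108}E_{p-3}$. For the last one we use $E_{p-3}(1/6)\equiv20E_{p-3}\pmod p$ (see [Su, proof of Lemma 2.6]). Also $G^{(d)}_{np}\equiv G^{(d)}_n\pmod p$ by (1.5). Thus (1.8) gives the Legendrian companions of (1.2).

Straub [St1] observed that (1.1) is the congruence for the index $mp^r$ with $m$ negative, and we too pass to negative indices. Our main tool is a Frobenius structure, in the sense of Dwork [D], for the Legendre polynomials. We expand it to second order in their degree.

Section 2 collects the lemmas. Theorem 1.1 is proved in Section 3, and Theorem 1.2 and its corollary in Section 4.

## 2. Some lemmas

From now on $p>3$ is a prime, $n$ is a nonzero integer and $N=np$. Put
$$H_2(m)={\sum_{k\le m}}'\frac1{k^2},\qquad\widetilde H(m)={\sum_{k\le m}}'\frac{(-1)^{m-k}}{k^2}.$$

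**Lemma 2.1.** *If $0\le h\le m$ and $p\mid h$, then*
$$H_2(m-h)\equiv H_2(m),\qquad\widetilde H(m-h)\equiv\widetilde H(m)\pmod h,$$
$$H(m-h)\equiv H(m)+hH_2(m)\pmod{h^2}.$$
*In particular $H$ and $\widetilde H$ extend continuously to $\mathbb Z_p$. Moreover $E_{p^{s-1}(p-1)-2}(-x)\equiv2\widetilde H(x)\pmod{p^s}$ for $x\in\mathbb Z_p$, so that $\mathcal E_p(-x)=2\widetilde H(x)$.*

*Proof.* Multiplication by $2$ permutes the units modulo $p^s$, so the sum of their inverse squares is $0$ modulo $p^s$. This gives the first congruence. Modulo $p^s$, the term $(-1)^kk^{-2}$ changes sign under both $k\mapsto p^s-k$ and $k\mapsto k+p^s$. This gives the second. For the third, note that $2H(h)=h\sum'_{k<h}1/(k(h-k))\equiv-hH_2(h)\equiv0\pmod{h^2}$, and hence
$$H(m)=H(h)+{\sum_{k\le m-h}}'\frac1{h+k}\equiv H(m-h)-hH_2(m-h)\pmod{h^2}.$$

Let $t=p^{s-1}(p-1)-2$. From $E_t(k)+E_t(k+1)=2k^t$, $E_t(1-y)=E_t(y)$ and $E_t(1)=0$ we get
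$$E_t(-m)=2\sum_{k=1}^m(-1)^{m-k}k^t\equiv2\widetilde H(m)\pmod{p^s}.$$
The last assertion follows by continuity. ∎

**Lemma 2.2.** *For $y\in p\mathbb Z$ and $m\in\mathbb N$ we have*
$$\binom{y+m}m\equiv\binom{y/p+\lfloor m/p\rfloor}{\lfloor m/p\rfloor}\exp\Big(yH(m)-\frac{y^2}2H_2(m)\Big)\pmod{y^3}.\tag{2.1}$$
*Let $b_j=\binom{n-1}j^2$ and $b_{-1}=0$. For $j,k\in\mathbb N$ with $p\nmid k$,*
$$\binom N{jp}^2\equiv\binom nj^2,\qquad\binom Nk^2\equiv\frac{N^2}{k^2}\,b_{\lfloor k/p\rfloor}\pmod{N^3},\tag{2.2}$$
$$n(b_j-b_{j-1})=(n-2j)\binom nj^2,\qquad j(b_j-b_{j-1})\equiv0\pmod n.\tag{2.3}$$

*Proof.* We have
$$\binom{y+m}m=\binom{y/p+\lfloor m/p\rfloor}{\lfloor m/p\rfloor}{\prod_{k\le m}}'\Big(1+\frac yk\Big).$$
Expanding the logarithm of the product gives (2.1). The second part of (2.2) follows from $\binom Nk=\frac Nk\binom{N-1}{k-1}$ and the case $y=-N$. In the same way
$$\binom N{jp}^2=\binom nj^2{\prod_{k<jp}}'\Big(1-\frac Nk\Big)^2.$$
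By Lemma 2.1 this product is $1$ modulo the ideal $(N(jp)^2,N^2jp,N^3)$. Since $N\mid jp\binom nj$, the first part of (2.2) follows. Finally, (2.3) comes from $n\binom{n-1}j=(n-j)\binom nj$, $n\binom{n-1}{j-1}=j\binom nj$ and $b_j-b_{j-1}=\binom nj\big(\binom{n-1}j-\binom{n-1}{j-1}\big)$. ∎

Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ generated by the twelfth roots of unity. For $q\in\{2,4,6\}$ and a function $g:\mathbb Z/q\mathbb Z\to\mathcal O$ define
$$\Theta(g)=\begin{cases}0&\text{if }q=2,\\[2pt] \frac1{16}\mathcal E_p(\frac12)\,(g(1)-g(-1))&\text{if }q=4,\\[2pt] \frac1{108}\mathcal E_p(\frac13)\,(5g(1)-5g(-1)+g(2)-g(-2))&\text{if }q=6.\end{cases}$$

**Lemma 2.3.** *If $m<m'$ are positive multiples of $p$ with $m\equiv m'\pmod q$, then*
$${\sum_{m<k<m'}}'\frac{g(k-m)}k\equiv(m'-m)\,\Theta(g)\pmod{(m^2,m'^2)}.$$

*Proof.* Let $B_j(y)$ be the Bernoulli polynomials and put $B_{j,g}=q^{j-1}\sum_{i=0}^{q-1}g(i)B_j(i/q)$. Comparing coefficients in
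$$\sum_{k=m}^{m'-1}g(k-m)e^{kT}=(e^{m'T}-e^{mT})\sum_{i=0}^{q-1}\frac{g(i)e^{iT}}{e^{qT}-1}$$
gives
$$\sum_{k=m}^{m'-1}g(k-m)k^t=\sum_{j=1}^{t+1}\binom t{j-1}B_{t+1-j,g}\frac{m'^j-m^j}j.$$
Take $t=p^{s-1}(p-1)-1$. By the von Staudt–Clausen theorem, $pB_{j,g}\in\mathcal O$ for all $j$, and $B_{t-1,g}\in\mathcal O$ because $p-1\nmid t-1$. So all terms with $j\ge2$ lie in $(m^2,m'^2)$. It remains to show that $B_{t,g}\to\Theta(g)$ as $s\to\infty$.

Since $t>1$ is odd, $B_t(0)=B_t(1/2)=0$ and $B_t(1-y)=-B_t(y)$. The duplication formula gives $B_t(1/6)=(1+2^{1-t})B_t(1/3)$. The identity $E_{t-1}(y)=\frac2t(B_t(y)-2^tB_t(y/2))$ at $y=1/2$ and $y=2/3$ gives
$$E_{t-1}\Big(\frac12\Big)=-\frac{2^{t+1}}tB_t\Big(\frac14\Big),\qquad E_{t-1}\Big(\frac13\Big)=-\frac2t(1+2^t)B_t\Big(\frac13\Big).$$
Now $t\to-1$, $2^t\to1/2$ and $q^{t-1}\to q^{-2}$ in $\mathbb Z_p$. Hence $B_t(1/4)\to\mathcal E_p(1/2)$ and $B_t(1/3)\to\frac13\mathcal E_p(1/3)$, and the claim follows. ∎

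For every integer $j$ let $\Lambda_j(w)=\sum_{k\ge0}\binom jk^2w^k={}_2F_1(-j,-j;1;w)$. Euler's transformation reads
$$\Lambda_{-n}(w)=(1-w)^{1-2n}\Lambda_{n-1}(w).\tag{2.4}$$
Thus every $\Lambda_j$ lies in $\mathbb Z[w,(1-w)^{-1}]$. Given $A$, $B$ and $C=B-A$, put
$$L_j=B^j\Lambda_j(A/B),\qquad K_n=CL_{n-1}=C^{2n}L_{-n},\qquad Y_n=\begin{pmatrix}L_n\\K_n\end{pmatrix}.$$

Let $\mathcal R$ be the $p$-adic completion of $\mathcal O((z))$ and let $\theta=z\,d/dz$. Let $\phi$ be the endomorphism of $\mathcal R$ that acts as Frobenius on $\mathcal O$ and sends $z$ to $z^p$. Then $\theta\phi=p\phi\theta$. For a unit $F$ of $\mathcal R$ set
$$F^\#=\frac{\theta F}F,\qquad\ell(F)=\frac1p\log\frac{F^p}{\phi(F)}.$$
We have $\theta\ell(F)=F^\#-\phi(F^\#)$ and $F^N=e^{N\ell(F)}\phi(F^n)$. When $A,B,C$ are units of $\mathcal R$, define
$$\Omega=\frac12\begin{pmatrix}(AB)^\#&(B/A)^\#\\(A/B)^\#&\big(C^4/(AB)\big)^\#\end{pmatrix},\qquad M_1=\frac12\begin{pmatrix}\ell(AB)&\ell(B/A)\\ \ell(A/B)&\ell\big(C^4/(AB)\big)\end{pmatrix}.$$

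**Lemma 2.4.** *Let $A,B,C$ be units of $\mathcal R$. Then $\theta Y_n=n\Omega Y_n$. There is a matrix $M_2$ over $\mathcal R$, independent of $n$, such that*
$$Y_N\equiv M\phi(Y_n)\pmod{N^3},\qquad\text{where }M=I+NM_1+N^2M_2,\tag{2.5}$$
*and*
$$\theta M_1=\Omega-\phi(\Omega),\qquad\theta M_2=\Omega M_1-M_1\phi(\Omega).\tag{2.6}$$
*As polynomials in $N$, the diagonal entries of $M$ satisfy*
$$M_{22}(N)\equiv e^{2N\ell(C)}M_{11}(-N)\pmod{N^3}.\tag{2.7}$$

*Proof.* First regard $A,B$ as variables, and write $\partial_A=A\,\partial/\partial A$ and $\partial_B=B\,\partial/\partial B$. Homogeneity gives $(\partial_A+\partial_B)L_n=nL_n$, and (2.3) gives $(\partial_B-\partial_A)L_n=nK_n$. Therefore
$$\partial_AL_n=\frac n2(L_n-K_n),\qquad\partial_BL_n=\frac n2(L_n+K_n).\tag{2.8}$$
Together with $K_n=C^{2n}L_{-n}$ and $L_n=C^{2n}K_{-n}$, this yields $\theta Y_n=n\Omega Y_n$. It also shows that $\partial_A$ and $\partial_B$ act on $Y_n$ as $n$ times fixed matrices over $\mathbb Z_p[A^{\pm1},B^{\pm1},C^{-1}]$.

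Next let $\operatorname{li}(w)=\sum'_kw^k/k^2$. By (2.3),
$${\sum_k}'\frac{b_{\lfloor k/p\rfloor}}{k^2}w^k=\sum_{j\ge0}(b_j-b_{j-1})w^{jp}{\sum_k}'\frac{w^k}{(jp+k)^2}\equiv\operatorname{li}(w)(1-w^p)\Lambda_{n-1}(w^p)\pmod N.$$
So (2.2) gives
$$\Lambda_N(w)\equiv\Lambda_n(w^p)+N^2\operatorname{li}(w)(1-w^p)\Lambda_{n-1}(w^p)\pmod{N^3}.$$
Since $\operatorname{li}(w)\equiv(1-w^{p^s})^{-1}\sum'_{k<p^s}w^k/k^2\pmod{p^s}$, both sides lie in the $p$-adic completion of $\mathbb Z_p[w,(1-w)^{-1}]$. Modulo $p^s$ this ring embeds in $(\mathbb Z/p^s\mathbb Z)[[w]]$, so the congruence holds in that completion. We may therefore substitute $w=A/B\in\mathcal R$, and we obtain
$$L_N(A,B)\equiv L_n(A^p,B^p)+N^2\operatorname{li}(A/B)K_n(A^p,B^p)\pmod{N^3}.$$

For $F\in\mathbb Z_p[A^{\pm1},B^{\pm1},C^{-1}]$, Taylor's formula is
$$F(A^p,B^p)=\sum_{i,j\ge0}\frac{p^{i+j}\ell(A)^i\ell(B)^j}{i!\,j!}\,\phi\big(\partial_A^i\partial_B^jF\big).$$
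Applied to $K_n$, it gives $K_n(A^p,B^p)\equiv\phi(K_n)\pmod N$. By (2.8), for $i+j\ge2$ the derivative $\partial_A^i\partial_B^jL_n$ is a combination of $L_n$ and $K_n$ whose coefficients are polynomials in $n$, divisible by $n^2$ and of degree at most $i+j$. Also $p^3\mid p^{i+j}/(i!j!)$ for $i+j\ge3$. Hence there are $U,V\in\mathcal R$, independent of $n$, with
$$L_N\equiv\Big(1+\frac N2\ell(AB)+N^2U\Big)\phi(L_n)+\Big(\frac N2\ell(B/A)+N^2V\Big)\phi(K_n)\pmod{N^3}.$$
This is the first row of (2.5). Replacing $n$ by $-n$ and multiplying by $C^{2N}=e^{2N\ell(C)}\phi(C^{2n})$, we get the second row and (2.7).

The first identity in (2.6) follows from $\theta\ell(F)=F^\#-\phi(F^\#)$. Applying $\theta$ to (2.5) then gives
$$\big(\theta M_2-\Omega M_1+M_1\phi(\Omega)\big)\phi(Y_n)\equiv0\pmod N.$$
Take $n=p^s$ and $n=2p^s$. By (2.5), $Y_{mp^s}\equiv\phi^s(Y_m)\pmod p$, and $\det(Y_1,Y_2)=-2ABC$ is a unit. So the matrix in parentheses is divisible by $p^s$ for every $s$, and hence vanishes. ∎

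## 3. Proof of Theorem 1.1

In this section $n>0$. Let $\iota^2=-1$, let $\omega$ be a primitive cube root of unity, and put $\eta=\omega-\omega^2$, so that $\eta^2=-3$.

**(a) Representation by $L_n$.** We attach the following elements of $\mathcal O[[z]]$ to the five sequences. A bar means that $\omega$ and $\omega^2$ are interchanged.

| | $x$ | $A$ | $B$ | $\lambda$ | $\mu$ |
|---|---|---|---|---|---|
| $f$ | $\frac{-2}{1-z}$ | $-\frac{(1+z)^2}{2(1-z)}$ | $-\frac{1-z}2$ | $2$ | $\frac z{1-z}$ |
| $S$ | $\frac{\iota-z}{1-\iota z}$ | $\frac{2(1-z)^2}{1+z^2}$ | $\frac{2(1+z)^2}{1+z^2}$ | $8$ | $\frac z{1+z^2}$ |
| $a$ | $\frac{\omega-z}{1-\omega z}$ | $\frac{(1-z)^2}{1+z+z^2}$ | $1$ | $3$ | $\frac z{1+z+z^2}$ |
| $W$ | $\frac{(1-z)^2}{1+z+z^2}$ | $-\frac{(1-\omega z)^3}{1-z^3}$ | $\bar A$ | $-3\eta$ | $\frac{z+z^2}{1-z^3}$ |
| $Q$ | $\frac{2(1-z)^2}{1+z+z^2}$ | $-\frac{3(1+\omega z)^2(1-\omega^2z)^2}{2(1-z)(1-z^3)}$ | $\bar A$ | $6\eta$ | $\frac{z+z^2}{1-z^3}$ |

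Direct substitution gives, in every row,
$$C=\lambda\mu,\qquad A(0)=B(0),\qquad\lambda^2/A(0)=c.$$
The quotient $x^\#/\mu$ is the constant $1,2\iota,\eta,-3,-3$ respectively. Write $\mu=\sum_{k\ge1}\mu_kz^k$. Then $k\mapsto\mu_k$ is a real Dirichlet character of modulus $1$, $3$ or $4$, and $\varepsilon=\mu_p\,\phi(\lambda)/\lambda$.

For $j\ge0$ we claim that $L_j$ is a Laurent polynomial in $x$ with constant term $u_j$. Note that $L_j$ is the constant term in $y$ of $(A+B+y+AB/y)^j$, so
$$L_j=\sum_k\binom j{2k}\binom{2k}k(A+B)^{j-2k}(AB)^k.\tag{3.1}$$

- For $f$ we have $A=(1+x)^2/x$ and $B=1/x$. The claim is Strehl's identity $f_j=\sum_k\binom jk^2\binom{2k}j$ (see [Str]).
- For $a$ we have $A=(1+x)^2/x$ and $B=1$, and the claim is immediate.
- For $S$ we have $A+B=4$ and $AB=-(x-1/x)^2$. For $W$ we have $A+B=x-3$ and $AB=1/x$. In both cases use (3.1).
- For $Q$ we have $A+B=x-6+2/x$ and $AB=(1+x)^2/x^2$. Compared with $f$, the sum is lowered by $8$ and the product is unchanged, so the binomial theorem applies.

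For $i\ne0$, the series $\mu x^i$ is a constant multiple of $\theta(x^i)$. Consequently
$$[z^{p^s}](\mu L_j)-\mu_{p^s}u_j\longrightarrow0\qquad(s\to\infty).\tag{3.2}$$

**(b) The constant term of $M$.** Let $q=2,4,6,6,6$ respectively. Each of $A,B,C$ is a unit constant times a power of $z$ times a product of integer powers of factors $1-\zeta z$ with $\zeta^q=1$. We have $(1-\zeta z)^\#=-\sum_{k\ge1}\zeta^kz^k$ and $\ell(1-\zeta z)=-\sum'_k\zeta^kz^k/k$. It follows that
$$\Omega=\Omega(0)+\sum_{k\ge1}\Omega_kz^k,\qquad M_1=M_1(0)+{\sum_k}'\frac{\Omega_k}kz^k,\tag{3.3}$$
where $\Omega_k$ has period $q$ and $\phi(\Omega_k)=\Omega_{kp}$. We extend $\Omega_k$ periodically to all $k\in\mathbb Z$; thus $\Omega_0$ means $\Omega_q$ and not $\Omega(0)$.

By (2.6), $M_2$ has no negative powers of $z$. Put $z=0$ in (2.5). The entries of $Y_n(0)$ are $\binom{2n}nA(0)^n$ and $0$, and $\binom{2N}N\equiv\binom{2n}n\pmod{N^3}$ by (2.1) and Lemma 2.1. For $n=p^s$ the number $\binom{2n}n$ is a unit. So for these $n$ the first column of $M(0)$ is congruent modulo $N^3$ to the column with entries $e^{N\ell(A(0))}$ and $0$. Letting $s\to\infty$, we see that this holds as a congruence of polynomials in $N$. By (2.7) and $\lambda^2/A(0)=c$, we conclude that
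$$\text{the second row of }M(0)\text{ is congruent to }\big(0,\ c^{n(p-1)}\big)\pmod{N^3}.\tag{3.4}$$

**(c) The other coefficients of $M_2$.** Let $m$ be a positive multiple of $p$. By (2.6) and (3.3),
$$m\,[z^m]M_2=\Omega_mM_1(0)-M_1(0)\Omega_m+{\sum_{k<m}}'\frac{\Omega_{m-k}\Omega_k}k.$$
Subtract this from the same identity for $m'=mp^{2s}$ with $s$ large, noting that $m'\equiv m\pmod q$. Apply Lemma 2.3 entrywise to $g_m(i)=\Omega_{-i}\Omega_{m+i}$, and divide by $m$. This gives
$$[z^m]M_2\equiv\Theta(g_m)\pmod m.\tag{3.5}$$

**(d) Evaluation of $\Theta(g_m)$.** Write
$$\Omega_k=\begin{pmatrix}\sigma_k&\delta_k\\-\delta_k&\tau_k\end{pmatrix}.$$
We show that there is a constant $\xi\in\mathcal O$ such that, for all $m$,
$$\text{the second row of }\Theta(g_m)\text{ equals }\xi\,(\sigma_m,\delta_m)+(\kappa\lambda\mu_m,0).\tag{3.6}$$
For $f$ we have $q=2$ and $\kappa=0$, so $\xi=0$ works. In the other cases the values for $k=0,1,2,3$ are as follows.

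| | $\sigma_k$ | $\delta_k$ | $\tau_k$ |
|---|---|---|---|
| $S$ | $0,0,-4,0$ | $0,2,0,2$ | $4,0,0,0$ |
| $a$ | $0,-\frac32,-\frac32,0$ | $0,\frac32,\frac32,0$ | $4,-\frac12,-\frac12,4$ |
| $W$ | $0,\frac32,\frac32,0$ | $0,\frac32\eta,-\frac32\eta,0$ | $4,\frac12,-\frac72,8$ |
| $Q$ | $0,1,3,4$ | $0,-2\eta,0,0$ | $4,1,-5,4$ |

Here $\sigma_k$ and $\tau_k$ are even functions of $k$. The function $\delta_k$ is even for $S$ and $a$, and odd for $W$ and $Q$. Let $\Delta_i$ be the second row of $g_m(i)-g_m(-i)=\Omega_{-i}\Omega_{m+i}-\Omega_i\Omega_{m-i}$.

For $S$ we find $\Delta_1=(8\mu_m,0)=(\lambda\mu_m,0)$. For $a$ we find $\Delta_1=-\Delta_2=(3\mu_m,0)$, so $5\Delta_1+\Delta_2=(4\lambda\mu_m,0)$. For $W$ and $Q$ the first entry of $\Delta_i$ is even in $m$ and the second is odd, and the values are:

| | $m=0$ | $m=1$ | $m=2$ | $m=3$ |
|---|---|---|---|---|
| $W$: $\Delta_1$ | $(3\eta,0)$ | $(3\eta,3)$ | $(3\eta,-3)$ | $(3\eta,0)$ |
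| $W$: $\Delta_2$ | $(-15\eta,0)$ | $(3\eta,-33)$ | $(3\eta,33)$ | $(-15\eta,0)$ |
| $Q$: $\Delta_1$ | $(0,0)$ | $(-6\eta,-9)$ | $(-12\eta,-9)$ | $(-12\eta,0)$ |
| $Q$: $\Delta_2$ | $(0,0)$ | $(-10\eta,-15)$ | $(0,45)$ | $(20\eta,0)$ |

Therefore
$$5\Delta_1+\Delta_2=\begin{cases}4\eta\,(\sigma_m,\delta_m)-(4\lambda\mu_m,0)&\text{for }W,\\-10\eta\,(\sigma_m,\delta_m)-(5\lambda\mu_m,0)&\text{for }Q.\end{cases}$$
By the definition of $\Theta$, this proves (3.6) with the values of $\kappa$ in Theorem 1.1.

**(e) Proof of (1.3).** Let $\pi$ be the operator that retains the powers of $z$ with exponent divisible by $p$. It commutes with multiplication by elements of $\phi(\mathcal R)$, and $\pi(M_1)=M_1(0)$.

The first row $\Omega^{(1)}$ of $\Omega$ vanishes at $z=0$, so $\sum_{j\ge1}(\sigma_{jp},\delta_{jp})z^{jp}=\phi(\Omega^{(1)})$. By (3.5) and (3.6), the second row of $\pi(M_2)-M_2(0)$ is
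$$\xi\,\phi(\Omega^{(1)})+\big(\kappa\lambda\mu_p\,\phi(\mu),\,0\big)+p\,\phi(\theta T)$$
for some row vector $T$ over $\mathcal O[[z]]$. Now
$$\Omega^{(1)}Y_n=\frac1n\theta L_n,\qquad(\theta T)Y_n=\theta(TY_n)-nT\Omega Y_n.$$
So (2.5) and (3.4) give
$$\pi(K_N)\equiv c^{n(p-1)}\phi(K_n)+N^2\kappa\lambda\mu_p\,\phi(\mu L_n)+Np\,\xi\,\phi(\theta L_n)+N^2p\,\phi\big(\theta(TY_n)\big)\pmod{N^3}.$$
Take the coefficient of $z^{p^{s+1}}$ with $s$ large. The last two terms contribute multiples of $p^s$. Since $K_j=\lambda\mu L_{j-1}$, we deduce from (3.2) that
$$\lambda\mu_p\mu_{p^s}u_{N-1}\equiv c^{n(p-1)}\phi(\lambda)\mu_{p^s}u_{n-1}+N^2\kappa\lambda\mu_p\mu_{p^s}u_n\pmod{N^3}.$$
Dividing by the unit $\lambda\mu_p\mu_{p^s}$ gives (1.3).

**(f) Proof of (1.4).** Take $x=(z^2-1)/4$, $A=(1-z)^2/4$ and $B=(1+z)^2/4$. Then $C=z$, $A+B=1+2x$ and $AB=x^2$. Hence $L_j=\sum_k\binom jk\binom{2k}kx^k$, and $D_j$ is the constant term in $x$ of $x^{-j}L_j^2$. Part (b) applies with $q=2$, $\lambda=1$ and $c=4$.

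Put
$$\mathbf Y_n=x^{-n}Y_n\otimes Y_n,\qquad\mathbf\Omega=\Omega\otimes I+I\otimes\Omega-x^\#I,$$
and let $\mathbf M$ be $e^{-N\ell(x)}M\otimes M$, truncated after the term in $N^2$. These inherit the equation $\theta\mathbf Y_n=n\mathbf\Omega\mathbf Y_n$ and the relations (2.5), (2.6) and (3.3), with $q=2$. So the argument in (c) gives $[z^m]\mathbf M_2\equiv0\pmod m$ for all positive multiples $m$ of $p$. By (3.4) and $x(0)=-1/4$, the last row of $\mathbf M(0)$ is congruent to $(0,0,0,64^{n(p-1)})$ modulo $N^3$. As in (e), for large $s$,
$$[z^{2p^{s+1}}]\,x^{-N}K_N^2\equiv64^{n(p-1)}[z^{2p^s}]\,x^{-n}K_n^2\pmod{N^3}.$$
Finally $x^{-j}K_j^2=2x^\#\cdot x^{1-j}L_{j-1}^2$ and $2x^\#=-4z^2/(1-z^2)$. As in (3.2), the coefficient of $z^{2p^s}$ in $x^{-j}K_j^2$ tends to $-4D_{j-1}$. This proves (1.4). ∎

## 4. Proofs of Theorem 1.2 and Corollary 1.1

For $\nu\in\mathbb N$, the sums $G_n(\nu)$ and $V_n(\nu)$ are polynomials in $n$, so they make sense for negative $n$.

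**Lemma 4.1.** *For $\nu\in\mathbb N$ and every integer $n$,*
$$G_n(\nu)=\sum_{0\le k\le\nu/2}\binom nk^2\binom{2n+\nu-2k}{\nu-2k},\qquad V_n(\nu)=\sum_{k=0}^\nu\binom nk^2\binom{n+\nu-k}{\nu-k}^2,\tag{4.1}$$
$$G_{-n}(\nu)=(-1)^\nu G_{n-1}(\nu),\qquad V_{-n}(\nu)=V_{n-1}(\nu).\tag{4.2}$$

*Proof.* Both sides of (4.1) are polynomials in $n$, so we may assume $n\ge0$. Let $y=z/(1-z)^2$. Since $\binom\nu k\binom{\nu+k}k=\binom{2k}k\binom{\nu+k}{2k}$ and $\sum_\nu\binom{\nu+k}{2k}z^\nu=y^k/(1-z)$, we have
$$\sum_\nu G_n(\nu)z^\nu=\frac1{1-z}\sum_k\binom nk\binom{2k}ky^k=\frac{\Lambda_n(z^2)}{(1-z)^{2n+1}}.$$
The last equality follows by taking constant terms in $t$ in the $n$th power of $1+y(2+t+1/t)=(1+zt)(1+z/t)/(1-z)^2$.

The Legendre polynomial satisfies $P_n\big(\frac{1+z}{1-z}\big)=(1-z)^{-n}\Lambda_n(z)$. Clausen's formula gives $\sum_k\binom nk\binom{n+k}k\binom{2k}ky^k=P_n(\sqrt{1+4y})^2$. Hence, by (2.4),
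$$\sum_\nu V_n(\nu)z^\nu=\frac{\Lambda_n(z)^2}{(1-z)^{2n+1}}=\Lambda_n(z)\Lambda_{-n-1}(z).$$
This proves (4.1). The two generating functions are therefore valid for all integers $n$, and (4.2) follows from them and (2.4). ∎

*Proof of Theorem 1.2.* For fixed $n>0$ all terms in (1.5)–(1.7) are continuous in $x$. So we may take $x=\nu\in\mathbb N$, and we write $\nu=\nu_0+p\nu'$. By (4.2), it suffices to prove (1.5) and the first part of (1.7) for every nonzero integer $n$. Congruences below are modulo $N^3$ unless stated otherwise.

Partial summation, Lemma 2.1 and (2.3) give
$${\sum_{k\le m}}'\frac{b_{\lfloor k/p\rfloor}}{k^2}=H_2(m)b_{\lfloor m/p\rfloor}-\sum_{j\le m/p}(b_j-b_{j-1})H_2(jp)\equiv H_2(m)b_{\lfloor m/p\rfloor}\pmod N.\tag{4.3}$$

(i) Put $c_i=\binom{2n+i}i$ for $i\ge0$ and $c_i=0$ for $i<0$. Let $e_i=c_i-c_{i-1}$, so that $n\mid ie_i$. In the sum (4.1) for $G_N(\nu)$, let $\Sigma_1$ collect the terms with $p\mid k$ and $\Sigma_2$ the others.

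By (2.1), (2.2), Lemma 2.1 and $N\mid jp\binom nj$,
$$\begin{aligned}\Sigma_1&\equiv\sum_{j\le\nu'/2}\binom nj^2c_{\nu'-2j}\exp\big(2NH(\nu-2jp)-2N^2H_2(\nu-2jp)\big)\\&\equiv e^{2NH(\nu)}\sum_j\binom nj^2c_{\nu'-2j}\big(1-2Np(n-2j)H_2(\nu)\big).\end{aligned}$$
In view of (2.3), this says
$$\Sigma_1\equiv e^{2NH(\nu)}G_n(\nu')-2N^2H_2(\nu)\sum_jb_j(c_{\nu'-2j}-c_{\nu'-2j-2}).\tag{4.4}$$

By (2.1), (2.2) and (4.3),
$$\Sigma_2\equiv N^2{\sum_{k\le\nu/2}}'\frac{b_{\lfloor k/p\rfloor}}{k^2}\,c_{\lfloor(\nu-2k)/p\rfloor}\equiv N^2\sum_{i=0}^{\nu'}e_i\,H_2\Big(\Big\lfloor\frac{\nu-ip}2\Big\rfloor\Big)b_{\lfloor(\nu'-i)/2\rfloor}.$$
We have $H_2(\lfloor m/2\rfloor)=2H_2(m)+2(-1)^m\widetilde H(m)$. Hence Lemma 2.1 gives
$$H_2\Big(\Big\lfloor\frac{\nu-ip}2\Big\rfloor\Big)\equiv2H_2(\nu)+(-1)^{\nu-i}\mathcal E_p(-\nu)\pmod{ip}.$$
Since $N\mid ipe_i$, grouping the indices $i=\nu'-2j$ and $i=\nu'-2j-1$ yields
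$$\Sigma_2\equiv2N^2H_2(\nu)\sum_jb_j(c_{\nu'-2j}-c_{\nu'-2j-2})+(-1)^{\nu_0}N^2\mathcal E_p(-\nu)\sum_jb_j(e_{\nu'-2j}-e_{\nu'-2j-1}).$$
As $e_i-e_{i-1}=\binom{2n-2+i}i$ for $i\ge0$, the last sum is $G_{n-1}(\nu')$ by (4.1). Adding (4.4), we get (1.5).

(ii) For $V_N(\nu)$ we argue in the same way, with $c_i=\binom{n+i}i^2$ for $i\ge0$. Again $n\mid ie_i$. This time
$$\Sigma_1\equiv e^{2NH(\nu)}\sum_j\binom nj^2c_{\nu'-j}\big(1-Np(n-2j)H_2(\nu)\big)\equiv e^{2NH(\nu)}V_n(\nu')-N^2H_2(\nu)\sum_jb_je_{\nu'-j}$$
and
$$\Sigma_2\equiv N^2\sum_{i=0}^{\nu'}e_iH_2(\nu-ip)b_{\nu'-i}\equiv N^2H_2(\nu)\sum_jb_je_{\nu'-j}.$$
Their sum is $e^{2NH(\nu)}V_n(\nu')$, as required. ∎

*Proof of Corollary 1.1.* Let $x=-1/d$. Since $p\equiv\pm1\pmod d$, we have $x'\in\{x,-1-x\}$ and $x_0\equiv\lfloor p/d\rfloor\pmod2$. Both $G_n(x)$ and $V_n(x)$ are invariant under $x\mapsto-1-x$. So it remains to prove that $2H(-1/d)=-\ell(\gamma_d)$, for then $e^{-2npH(x)}=\gamma_d^{n(p-1)}$.

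From $H(p^s-1-m)\equiv H(m)\pmod{p^s}$ we get $H(-1-y)=H(y)$ for $y\in\mathbb Z_p$. Let $N=p^s$, and let $\Pi(y)$ be the product of the units among $y+1,\dots,y+N$. For $y\in\mathbb N$ we have $\Pi(y)/\Pi(0)=\prod'_{k\le y}(1+N/k)$. By continuity,
$$\Pi(y)/\Pi(0)\equiv1+NH(y)\pmod{N^2}\qquad(y\in\mathbb Z_p).$$
On the other hand,
$$\prod_{i=0}^{d-1}\Pi(-i/d)=d^{-dN(p-1)/p}\prod_{i=0}^{d-1}\Pi(iN)\equiv(1-dN\ell(d))\,\Pi(0)^d\pmod{N^2}.$$
Letting $s\to\infty$ gives $\sum_{i=1}^{d-1}H(-i/d)=-d\,\ell(d)$. Taking $d=2,3,4,6$ in turn and using $H(-1-y)=H(y)$, we find that $-2H(-1/d)$ equals
$$4\ell(2),\qquad3\ell(3),\qquad6\ell(2),\qquad4\ell(2)+3\ell(3).$$
These are the values $\ell(\gamma_d)$. ∎

## References

[B] F. Beukers, *Some congruences for the Apéry numbers*, J. Number Theory **21** (1985), 141–155.

[C] M. J. Coster, *Supercongruences*, Ph.D. thesis, Universiteit Leiden, 1988.

[D] B. Dwork, *$p$-adic cycles*, Publ. Math. IHÉS **37** (1969), 27–115.

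[G] O. Gorodetsky, *New representations for all sporadic Apéry-like sequences, with applications to congruences*, Exp. Math. **32** (2023), 641–656.

[OS] R. Osburn and B. Sahu, *Supercongruences for Apéry-like numbers*, Adv. in Appl. Math. **47** (2011), 631–638.

[St1] A. Straub, *Multivariate Apéry numbers and supercongruences of rational functions*, Algebra Number Theory **8** (2014), 1985–2008.

[St2] A. Straub, *Gessel–Lucas congruences for sporadic sequences*, Monatsh. Math. **203** (2024), 883–898.

[Str] V. Strehl, *Binomial identities – combinatorial and algorithmic aspects*, Discrete Math. **136** (1994), 309–346.

[S1] Z.-H. Sun, *Congruences for certain families of Apéry-like sequences*, Czechoslovak Math. J. **72** (2022), 875–912.

[S2] Z.-H. Sun, *Identities and congruences involving orthogonal polynomials and Apéry-like numbers*, arXiv:2609.29910.

[Su] Z.-W. Sun, *On congruences related to central binomial coefficients*, J. Number Theory **131** (2011), 2219–2238.

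[Z] D. Zagier, *Integral solutions of Apéry-like recurrence equations*, in: Groups and Symmetries, CRM Proc. Lecture Notes **47**, Amer. Math. Soc., 2009, 349–366.
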